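# A short proof of the count of topologically invariant means on $L_\infty(G)$ and $VN(G)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A noncompact amenable group with compact covering number $\kappa$ has $2^{2^\kappa}$ topologically invariant means on $L_\infty(G)$. A nondiscrete group with local weight $\mu$ has $2^{2^\mu}$ of them on $VN(G)$. We deduce both theorems, and the existence of orthogonal nets converging to invariance, from one elementary criterion. For $VN(G)$, a single group element replaces the transfinite chain of compact subgroups used previously, and a single positive operator replaces the Gram–Schmidt procedure for normal states. We also prove Paterson's conjecture without structure theory.

## 1. Introduction

Let $G$ be a locally compact group with identity $e$, a left Haar measure, and left regular representation $\lambda$. Let $\kappa$ be the least cardinality of a cover of $G$ by compact sets. Let $\mu$ be the least cardinality of a neighbourhood base at $e$.

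Let $M$ be $L_\infty(G)$ or $VN(G)=\lambda(G)''$. Its predual $A$ is a Banach algebra: $L_1(G)$ under convolution, or the Fourier algebra $A(G)$ under pointwise multiplication. The set $P\subset A$ of normal states is closed under multiplication. For $v\in A$, left and right multiplication by $v$ extend to weak\* continuous maps $m\mapsto vm$ and $m\mapsto mv$ on $M^*=A^{**}$.

A *mean* is a state $m$ of $M$. It is *topologically left invariant* if $vm=m$ for all $v\in P$, and *topologically invariant* if also $mv=m$ for all $v\in P$. We denote these sets of means by $\mathrm{TLIM}(M)$ and $\mathrm{TIM}(M)$.

A net $(u_\alpha)$ in $P$ is a *TI-net* if $\|vu_\alpha-u_\alpha\|\to0$ and $\|u_\alpha v-u_\alpha\|\to0$ for all $v\in P$. Its weak\* cluster points lie in $\mathrm{TIM}(M)$. Two states $u,v\in P$ are *orthogonal* if $u(p)=1$ and $v(p)=0$ for some projection $p\in M$. Equivalently, their support projections $s(u),s(v)\in M$ are orthogonal.

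**Theorem 1.**

(a) *If $G$ is amenable and not compact, then $|\mathrm{TIM}(L_\infty(G))|=|\mathrm{TLIM}(L_\infty(G))|=2^{2^\kappa}$.*

(b) *If $G$ is not discrete, then $|\mathrm{TIM}(VN(G))|=2^{2^\mu}$.*

*Moreover, with $\tau=\kappa$ in (a) and $\tau=\mu$ in (b), there is a TI-net of $\tau$ pairwise orthogonal normal states that has $2^{2^\tau}$ cluster points.*

**Theorem 2 (Paterson's conjecture).** *Let $G$ be amenable. Then $\mathrm{TLIM}(L_\infty(G))=\mathrm{TIM}(L_\infty(G))$ if and only if every conjugacy class of $G$ is relatively compact.*

### Previous work

Part (a) is due to Chou [1, 2] for $\sigma$-compact and for discrete groups, to Lau and Paterson [9] for left invariant means, and to Yang [15] in general. Part (b) is due to Chou [3] for $\mu=\aleph_0$ and to Hu [8] in general. Hopfensperger [7] gave a unified treatment through orthogonal TI-nets, which is the simplest I know. Filali and Galindo [5, Theorem 5.3] also construct orthogonal TI-nets in $A(G)$. Theorem 2 was proved by Paterson [12] for discrete and for compactly generated groups, by Milnes [11] for $\sigma$-compact groups, and in general in [7].

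One point matters when comparing proofs. The arXiv version of [7] (7.8–7.9) treats $\mu=\aleph_0$ by asserting that orthogonal vectors in $L_2(G)$ define orthogonal states of $VN(G)$. This is false. For $G=\mathbb R$, a compactly supported unit vector has an almost everywhere nonzero Fourier transform, so it defines a faithful state. That case therefore needs a further argument, such as Chou's orthogonalisation procedure [3, pp. 210–213].

### What is new

The theorems are known. The contribution is the proof, which makes the following replacements.

| Step | In [7], supplemented by [3] | Here |
|---|---|---|
| Orthogonality, $\mu>\aleph_0$ | A transfinite chain of compact subgroups, their Haar measures and averaging projections | One element $h$ and the vector $1_W-1_{hW}$ |
| Orthogonality, $\mu=\aleph_0$ | Gram–Schmidt for normal states | Spectral projections of one operator |
| Almost invariance in $A(G)$ | Regularity and spectral synthesis at $e$ | The identity (2) below |
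| Upper bounds | A separate argument for each algebra | The equation $m=wm$ for one $w$ |
| Ultrafilters | A count of the uniform ultrafilters extending a given filter | Only the total number of ultrafilters |
| Theorem 2, "if" | The structure theorem in [10], unimodularity and symmetric Følner sets | Baire's theorem |

Separating means by ultrafilters and disjoint supports is Chou's idea. The translation argument in Section 3 and the "only if" half of Theorem 2 follow [7], and are included for completeness.

Apart from elementary facts about Haar measure and operators on Hilbert space, we use four standard results.

* The set $P$ is weak\* dense in the set of means.
* An infinite set of cardinality $\tau$ carries $2^{2^\tau}$ ultrafilters (Pospíšil [13]).
* *Reiter's condition* [6, §3.2]. If $G$ is amenable, $C\subset G$ is compact and $\varepsilon>0$, there is a compactly supported probability density $f$ with $\|\delta_t*f-f\|_1<\varepsilon$ for all $t\in C$. Applying the involution of $L_1(G)$ gives the right-handed version, $\|g*\delta_t-g\|_1<\varepsilon$.
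* The predual of $VN(G)$ is identified with $A(G)$ by $u(x)=u(\lambda(x))$. Every normal state has the form $\omega_\xi(T)=\langle T\xi,\xi\rangle$ for a unit vector $\xi\in L_2(G)$ (Eymard [4]).

## 2. The criterion

For finite $F\subset P$ and $\varepsilon>0$, call $u\in P$ *$(F,\varepsilon)$-invariant* if $\|vu-u\|<\varepsilon$ and $\|uv-u\|<\varepsilon$ for all $v\in F$.

A subset of a normed space has *density at most $\tau$* if it has a norm-dense subset of cardinality at most $\tau$. For infinite $\tau$, this property passes to closed linear spans and to subsets.

**Proposition 3.** *Let $\tau$ be an infinite cardinal, and assume the following.*

**(A)** *For some $w\in P$, the set $wP\cup Pw$ has density at most $\tau$.*

**(B)** *There is a set $S\subset P$ such that, given any $(F,\varepsilon)$ and fewer than $\tau$ members of $S$, some $(F,\varepsilon)$-invariant member of $S$ is orthogonal to all of them.*

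*Then $|\mathrm{TIM}(M)|=|\mathrm{TLIM}(M)|=2^{2^\tau}$, and some TI-net of $\tau$ pairwise orthogonal states has $2^{2^\tau}$ cluster points.*

*Proof.* Let $D$ be dense in $wP\cup Pw$, with $|D|\le\tau$.

*Upper bound.* Let $m\in\mathrm{TLIM}(M)$, and write $m$ as a weak\* limit of states $v_\alpha\in P$. Then $m=wm=\lim wv_\alpha$ lies in the weak\* closure of $D$. So $m$ is the limit of an ultrafilter on $D$, and there are at most $2^{2^\tau}$ of these.

*The net.* List $D\cup\{w\}$ as $(v_i)_{i<\tau}$, allowing repetitions. Let $\Gamma$ be the set of nonempty finite subsets of $\tau$. Well-order $\Gamma\times\tau$ so that each element has fewer than $\tau$ predecessors. Using (B) recursively, choose pairwise orthogonal states $u_{\gamma,j}\in S$ such that $u_{\gamma,j}$ is $(\{v_i:i\in\gamma\},1/|\gamma|)$-invariant.

Now direct $\Gamma\times\tau$ by declaring $(\gamma,j)<(\gamma',j')$ when $\gamma\subsetneq\gamma'$. The net $(u_{\gamma,j})$ is asymptotically invariant on both sides under $w$ and under each element of $D$, hence under each element of $wP\cup Pw$. For all $u,v\in P$,
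$$\|vu-u\|\le\|u-wu\|+\|(vw)u-u\|,$$
and symmetrically on the right. So $(u_{\gamma,j})$ is a TI-net.

*Lower bound.* For each ultrafilter $\mathcal U$ on $\tau$, choose a weak\* cluster point $m_{\mathcal U}$ of the net
$$\Big(\lim_{j\to\mathcal U}u_{\gamma,j}\Big)_{\gamma\in\Gamma}.$$
It lies in the closure of every tail of $(u_{\gamma,j})$. So it is a cluster point of that net and belongs to $\mathrm{TIM}(M)$.

For $E\subset\tau$, put $p_E=\sum_{\gamma\in\Gamma,\,j\in E}s(u_{\gamma,j})\in M$. Then $u_{\gamma,j}(p_E)=1_E(j)$. Hence $m_{\mathcal U}(p_E)$ is $1$ if $E\in\mathcal U$ and $0$ otherwise. The $2^{2^\tau}$ means $m_{\mathcal U}$ are therefore distinct. ∎

It remains to check (A) and (B) for the two algebras.

## 3. Proof of Theorem 1(a)

Here $\tau=\kappa$, which is infinite, and $P$ is the set of probability densities. For $f,v\in L_1(G)$, the translates $f*\delta_t$ and $\delta_t*f$ are norm continuous in $t$, and
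$$f*v=\int v(t)\,(f*\delta_t)\,dt,\qquad v*f=\int v(t)\,(\delta_t*f)\,dt.\tag{1}$$

**Condition (A).** Take any $w\in P$. Its left and right translates form a union of $\kappa$ norm-compact sets, each of which is separable. Their closed span therefore has density at most $\kappa$. By (1), it contains $wP\cup Pw$.

**Condition (B).** Let $S$ consist of the compactly supported members of $P$. Given $(F,\varepsilon)$, apply Reiter's condition to a compact set carrying nearly all the mass of each $v\in F$. By (1), this gives $f,g\in S$ with
$$\|v*f-f\|<\varepsilon,\qquad\|g*v-g\|<\varepsilon\qquad(v\in F).$$
Let $K$ and $L$ be the supports of $f$ and $g$. For every $t\in G$, the state $f*\delta_t*g\in S$ is $(F,\varepsilon)$-invariant and is supported in $KtL$.

Suppose we are given fewer than $\kappa$ members of $S$, with supports $C_i$. By the definition of $\kappa$, some $t$ lies outside all the compact sets $K^{-1}C_iL^{-1}$. Then $KtL$ misses every $C_i$, so $f*\delta_t*g$ is orthogonal to all the given states. ∎

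## 4. Proof of Theorem 1(b)

Here $\tau=\mu$, which is infinite, and $A$ is commutative. We write $L_2(V)$ for the functions in $L_2(G)$ that vanish off $V$. On any Hilbert space, vector functionals satisfy
$$\|\omega_\xi-\omega_\eta\|\le(\|\xi\|+\|\eta\|)\,\|\xi-\eta\|.$$

### A product formula

Let $\xi,\zeta\in L_2(G)$ be unit vectors, with $\xi$ compactly supported. Define a unit vector $\Xi$ in $L_2(G;L_2(G))=L_2(G)\otimes L_2(G)$ by $\Xi(y)=\xi(y)\,\lambda(y^{-1})\zeta$. Then
$$(\omega_\xi\,\omega_\zeta)(T)=\langle(T\otimes1)\Xi,\Xi\rangle\qquad(T\in VN(G)).\tag{2}$$
This is a form of Fell's absorption principle. Both sides are normal in $T$, so it suffices to check it for $T=\lambda(x)$. There the right side equals
$$\int\xi(x^{-1}y)\,\overline{\xi(y)}\,\big\langle\lambda(y^{-1}x)\zeta,\lambda(y^{-1})\zeta\big\rangle\,dy=\omega_\xi(x)\,\omega_\zeta(x).$$

Replacing $\Xi$ by $\xi\otimes\zeta$ on the right of (2) gives $\omega_\xi(T)$. So if $\xi\in L_2(V)$, then
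$$\|\omega_\xi\omega_\zeta-\omega_\xi\|\le2\|\Xi-\xi\otimes\zeta\|\le2\sup_{y\in V}\|\lambda(y)\zeta-\zeta\|.$$
Since $\lambda$ is strongly continuous, we obtain the following (compare Renaud [14, Proposition 3]).

> **(∗)** For each $(F,\varepsilon)$ there is a relatively compact open set $V\ni e$ such that $\omega_\xi$ is $(F,\varepsilon)$-invariant for every unit vector $\xi\in L_2(V)$.

### Condition (A)

Fix a compact neighbourhood $K$ of $e$. For each $V$ in a base of $\mu$ open neighbourhoods of $e$, partition $K$ into finitely many Borel sets, each contained in a left translate of $V$. By uniform continuity, the closed span of all the resulting indicator functions contains $f1_K$ for every $f\in C_c(G)$. So $L_2(K)$ has density at most $\mu$.

Let $w=\omega_\xi$ for a unit vector $\xi\in L_2(K)$. In (2), expand $\Xi=\sum_k\xi_k\otimes e_k$, with $(e_k)$ orthonormal and $\xi_k\in L_2(K)$. This gives the norm-convergent sum $w\,\omega_\zeta=\sum_k\omega_{\xi_k}$. So $wP$ lies in the closed span of $\{\omega_\eta:\eta\in L_2(K)\}$, which has density at most $\mu$.

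### Condition (B) when $\mu>\aleph_0$

Take $S=P$. Let $(F,\varepsilon)$ and fewer than $\mu$ states $\omega_{\xi_i}$ be given, and take $V$ from (∗).

Fewer than $\mu$ neighbourhoods of $e$ cannot have intersection $\{e\}$. Otherwise we could shrink them to compact neighbourhoods, and by compactness their finite intersections would form a base of cardinality less than $\mu$. Apply this to $V$ and the sets
$$\{x:\|\lambda(x)\xi_i-\xi_i\|<1/n\},\qquad n\ge1.$$
We obtain an element $h\in V$ with $h\ne e$ and $\lambda(h)\xi_i=\xi_i$ for every $i$.

Choose a compact neighbourhood $W$ of $e$ such that $W$ and $hW$ are disjoint subsets of $V$. Let $\xi\in L_2(V)$ be the normalisation of
$$1_W-1_{hW}=(1-\lambda(h))1_W.$$
By (∗), $\omega_\xi$ is $(F,\varepsilon)$-invariant.

Let $p\in VN(G)$ be the projection onto the fixed vectors of the unitary $\lambda(h)$. Then $p\xi_i=\xi_i$ for every $i$, while $p\xi=0$ because $p\lambda(h)=p$. So $\omega_\xi$ is orthogonal to every $\omega_{\xi_i}$.

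### Condition (B) when $\mu=\aleph_0$

Let $(V_n)_{n\ge1}$ be a decreasing base of compact neighbourhoods of $e$. Choose probability densities $f_n$ supported in $V_n$, and put
$$g=\sum_n2^{-n}f_n^**f_n\in L_1(G),\qquad a=\lambda(g)\in VN(G).$$
For $\eta\in L_2(G)$ we have $\langle a\eta,\eta\rangle=\sum_n2^{-n}\|f_n*\eta\|^2$ and $f_n*\eta\to\eta$. So $a$ is positive and injective. Its spectral projections $q_r=1_{[r,\infty)}(a)$ therefore increase strongly to $1$ as $r\downarrow0$. Take
$$S=\{u\in P:u(q_r)=1\text{ for some }r>0\}.$$

Given finitely many members of $S$, fix one $r>0$ that works for all of them. Choose unit vectors $\xi_n\in L_2(V_n)$. By (∗), $(\omega_{\xi_n})$ is a TI-sequence.

The function $\omega_{\xi_n}$ is bounded by $1$ and vanishes off $V_nV_n^{-1}$. So $\omega_{\xi_n}\to0$ pointwise off $\{e\}$, which is a null set because $G$ is not discrete. By dominated convergence,
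$$r\,\|q_r\xi_n\|^2\le\langle a\xi_n,\xi_n\rangle=\int g(x)\,\omega_{\xi_n}(x)\,dx\longrightarrow0.$$

Choose $r_n\in(0,r)$ with $\|q_{r_n}\xi_n-\xi_n\|<1/n$, and put $\eta_n=(q_{r_n}-q_r)\xi_n$. Then $\|\eta_n-\xi_n\|\to0$. For large $n$, let $u_n$ be the state defined by $\eta_n/\|\eta_n\|$. We have $u_n(q_{r_n})=1$ and $u_n(q_r)=0$, so $u_n$ lies in $S$ and is orthogonal to the given states. Finally $\|u_n-\omega_{\xi_n}\|\to0$, so $u_n$ is $(F,\varepsilon)$-invariant for large $n$.

This completes the proof of Theorem 1. ∎

*Remark.* The upper-bound argument also settles the excluded cases. If $G$ is compact, let $w\in L_1(G)$ be the constant probability density. If $G$ is discrete, let $w=1_{\{e\}}\in A(G)$. In both cases $wP=Pw=\{w\}$, so $w$ is the only topologically left invariant mean.

## 5. Proof of Theorem 2

In this section $M=L_\infty(G)$. Write $C^H=\{tct^{-1}:c\in C,\ t\in H\}$.

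**A reduction.** *If $C$ is compact and $C^G$ is not relatively compact, then $C^H$ is not relatively compact for some open $\sigma$-compact subgroup $H\supset C$.*

To see this, fix a compact neighbourhood $U$ of $e$, and choose recursively $y_n\in C^G\setminus\bigcup_{k<n}y_kU$. The sequence $(y_n)$ has no cluster point. Let $H$ be generated by $U$, by $C$, and by one conjugating element for each $y_n$. Then $C^H$ contains every $y_n$, as required.

For such an $H$ we write $H=\bigcup_nK_n$, with $K_n$ compact and contained in the interior $K_{n+1}^\circ$.

**"If".** Suppose every conjugacy class is relatively compact. We first show that $C^G$ is relatively compact for every compact $C$.

If not, take $H$ and $(K_n)$ as above. The sets $B_n=\bigcap_{t\in H}tK_nt^{-1}$ are compact and invariant under conjugation by $H$. By hypothesis they cover $H$. By Baire's theorem some $B_n$ has nonempty interior, so $C\subset XB_n$ for a finite set $X\subset H$. Then $C^H\subset X^HB_n$ is relatively compact, a contradiction.

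Now let $m\in\mathrm{TLIM}(M)$, let $v\in P$ have compact support $C$, and let $\varepsilon>0$. Reiter's condition gives $g\in P$ with $\|g*\delta_y-g\|<\varepsilon$ for all $y\in C^G$. For $t\in G$ and $x\in C$,
$$\|g*\delta_t*\delta_x-g*\delta_t\|=\|g*\delta_{txt^{-1}}-g\|<\varepsilon.$$
Integrating against $u(t)v(x)$ gives $\|g*u*v-g*u\|\le\varepsilon$ for every $u\in P$. Let $u\to m$ weak\*. Since $gm=m$, we obtain $\|mv-m\|\le\varepsilon$. So $mv=m$ for all compactly supported $v\in P$, and by density for all $v\in P$.

**"Only if"** (following [11] and [7]). Suppose the conjugacy class of $x$ is not relatively compact. Take $H$ and $(K_n)$ from the reduction with $C=\{x\}$. Choose $t_n\in H$ recursively so that
$$t_nxt_n^{-1}\notin K_n^{-1}K_n,\qquad t_n\notin\bigcup_{k<n}K_n^{-1}K_kt_k\{x,x^{-1}\}.$$
This is possible because the second condition excludes only a compact set of conjugators. These produce only a compact set of conjugates, while $\{x\}^H$ is not relatively compact.

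The two conditions give $K_nt_nx\cap K_kt_k=\varnothing$ for all $n$ and $k$. Let $R$ be a set of representatives of the left cosets of $H$. Then the open set $E=\bigcup_nRK_n^\circ t_n$ satisfies $E\cap Ex=\varnothing$.

The open sets $RK_n^\circ$ increase to $G$, so every compact set has a right translate inside $E$. Right translation preserves the left Reiter inequality. Hence there is a net $(f_\alpha)$ in $P$, supported in $E$, with $\|v*f_\alpha-f_\alpha\|\to0$ for all $v\in P$.

Let $m$ be a weak\* cluster point of this net. Then $m\in\mathrm{TLIM}(M)$ and $m(1_E)=1$. Extend $f\mapsto f*\delta_x$ weak\* continuously to $M^*$. Each $f_\alpha*\delta_x$ is supported in $Ex$, so $(m\delta_x)(1_E)=0$. But if $m$ were in $\mathrm{TIM}(M)$, then any $v\in P$ would give
$$m\delta_x=(mv)\delta_x=m(v*\delta_x)=m.$$
So $m\notin\mathrm{TIM}(M)$. ∎
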